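# An infinite staircase of descents for kernel classification on hierarchical tree data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Broadcasting on a tree is one of the simplest sources of hierarchical, non-Gaussian data. A recent replica analysis predicts that a linear classifier learns the root from its $N$ leaves with $N^\omega$ samples, $\omega<1$, and never improves on a majority vote. It leaves open how a nonlinear classifier might approach the Bayes error. We answer this question for empirical risk minimization with odd inner-product kernels and smooth convex Lipschitz losses. The results are rigorous and hold at every noise level below the reconstruction threshold. We first prove the predicted descent and extend it to low noise. We then show that it begins an infinite staircase, with steps at $N^{p(1+\omega)/2}$ samples for odd $p$, and we identify the limiting classifier on each step. Every plateau lies strictly above the error of belief propagation, and the plateaus converge to it. By contrast, a kernel learned from the data approaches the Bayes error with $N^{\max(\omega,0)+\delta}$ samples, for any $\delta>0$.

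## I. Introduction

Exact learning curves are mostly known for inputs that are Gaussian or have independent coordinates. Hierarchical data fall outside this class, because a few latent variables act on all coordinates at once. For the random hierarchy model, one has estimates of the sample complexity [1] and guarantees for suitable deep networks [2]. Garnier-Brun, Kulka and Lucibello [3] recently obtained a full learning curve for a linear classifier on the broadcast process on a binary tree. Their replica calculation keeps the exact law of the census, the sum of the leaves, and assumes that the other directions are Gaussian. It predicts a first descent at $P\sim N^\omega$ samples, a plateau at the census error, and an overfitting peak at $P\sim N$. The Gaussian assumption is not proved, and the first descent is obtained only for $\omega>0$. The authors also ask whether nonlinear models have a further descent towards the Bayes error, and whether feature learning moves it to fewer samples.

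In this work, we determine the learning curve of kernel classifiers on the same data, with the linear classifier as a special case. We prove the first descent, at all noise levels below the threshold (Theorem 1). We find the limiting classifier at all larger polynomial sample sizes (Theorem 2). We show that there are infinitely many further descents, which approach the Bayes error without reaching it (Theorem 3). We also show that learned features compress them to the exponent of the first descent (Theorem 4). At fixed regularization we exclude the windows $P\asymp N,N^3,\dots$, so we do not prove the replica prediction for the peak. These windows are covered if the regularization diverges, however slowly.

Staircases and self-induced regularization are known for kernel ridge regression on isotropic data [4,5]. The closest result is that of Rizzi, Wortsman Zurich and Loureiro [6]. For Gaussian inputs with a power-law spectrum, the square loss and polynomial targets, they find steps at fractional powers of the dimension. Our exponents agree with theirs for the same spectral decay. Here, however, the inputs are not Gaussian and the label is latent, so neither the eigenfunctions of the kernel nor the expansion of the target is available. Work on low-degree polynomials for broadcasting has established their failure when the Kesten–Stigum condition is violated [7,8]. We describe what they achieve when it holds.

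Section II presents the data and their polynomial observables. Section III gives the learning curve, and Sec. IV discusses its scope. Proofs are in the appendices.

## II. Tree-based data and their polynomials

### A. Model and notation

We couple all depths on one infinite binary tree. The root spin $y=\pm1$ is uniform, and each vertex $v$ receives a copy $x_v$ of its parent's spin, flipped with probability $\varepsilon<1/2$. We set $\theta=1-2\varepsilon$ and $r=2\theta^2$, and assume $1<r<2$, the range in which reconstruction is possible and the noise is nonzero [9,10]. The input $x$ consists of the $N=2^\ell$ spins of level $\ell$, and $u=yx$ is its aligned version. Limits are taken as $\ell\to\infty$, and constants never depend on $\ell$.

Let $\mathcal F_m$ be generated by the levels up to $m$, and let $\mathcal T$ be the tail $\sigma$-field. The subtree censuses

$$W_{v,\ell}=(2\theta)^{|v|-\ell}\sum_{i\text{ below }v}x_i$$

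are martingales bounded in $L^2$ [9], with limits $W_v$. We write $W$ for the root census and $c=yW$, so that $\mathbb Ec=1$ and $\gamma=\operatorname{Var}c<\infty$. For $v$ on level $m$, the variables $x_vW_v$ are independent copies of $c$, independent of $\mathcal F_m$.

The error of a predictor $f$ is $\mathcal E(f)=\mathbb P(yf<0)+\frac12\mathbb P(f=0)$. We define $h$ by $\tanh h=\mathbb E[y\mid\mathcal T]$. The limiting error of belief propagation (BP), which is the Bayes error, is $\mathcal E_{\rm BP}=\mathcal E(h)$.

### B. Second-order statistics

We use the following facts from Ref. [3]. The vector $u$ has mean $\theta^\ell\mathbf 1$. For a vertex $v$ at height $k$, let $e_v$ be the normalized difference of the indicators of its two subtrees. The covariance $\Sigma$ of $u$ has the eigenvalue

$$\mu_k=(1-\theta^2)\frac{r^k-1}{r-1}\asymp r^k$$

on each of these $2^{\ell-k}$ vectors, and $\mu_\ell$ on $\hat e=\mathbf 1/\sqrt N$. Thus $M=\mathbb Exx^\top=\Sigma+r^\ell\hat e\hat e^\top$. Set

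$$B_\ell=\sum_{k=1}^\ell2^{-k}\mu_k^2,\qquad P_\star=\frac{B_\ell}{N\theta^{4\ell}},\qquad \omega=1-2\log_2r .$$

Then $P_\star$ is of order $N^\omega$ for $r<\sqrt2$, of order $\log N$ for $r=\sqrt2$, and bounded for $r>\sqrt2$.

The overlap $t=u\cdot u'/N$ of two independent samples is the mean leaf spin of a broadcast tree with parameter $\theta^2$ and root $+1$. It satisfies

$$\mathbb Et=\theta^{2\ell},\qquad s^2:=\mathbb Et^2=\frac{\operatorname{tr}M^2}{N^2}\asymp\frac{B_\ell}{N}\lesssim\ell\Big(\frac1N+\theta^{4\ell}\Big)=o(\theta^{2\ell}).\tag{1}$$

### C. Polynomial observables

Our substitute for Gaussianity is a moment inequality that is uniform in the depth.

**Lemma 1.** *For any $0<\theta<1$ and $q\ge2$, every polynomial $f$ of degree at most $p$ in the spins satisfies*

$$\|f\|_q\le\Big[\frac{4(q-1)}{1-\theta^2}\Big]^{p/2}\|f\|_2 .$$

*The same holds conditionally on any $\mathcal F_m$.*

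In particular, $\|t\|_q\le C_qs$.

Let $H_p$ be the space of $f\in L^2$ such that, for every $m$, the conditional mean $g_m=\mathbb E[f\mid\mathcal F_m]$ is a polynomial of degree at most $p$ in the spins of level $m$ alone. We write $g_m=\sum_S\hat g_m(S)x_S$, with $x_S=\prod_{v\in S}x_v$, and define

$$J_p(f)=\sup_m\frac{r^{pm}}{p!}\sum_{|S|=p}\hat g_m(S)^2 .\tag{2}$$

This functional is convex and lower semicontinuous, and it vanishes on $H_{p-1}$.

**Lemma 2.** *(a) The space $H_p$ is closed. Its elements are $\mathcal T$-measurable and obey Lemma 1. It contains every weak $L^2$ limit of degree-$p$ polynomials of level $\ell\to\infty$.*

*(b) Every nonzero $f\in H_p$ has $\mathbb P(f=0)=0$.*

*(c) For $f\in H_p$, let $f_{m,\ell}=\sum_S\hat g_m(S)\prod_{v\in S}W_{v,\ell}$. Then $\sup_{\ell\ge m}\|f_{m,\ell}-f\|_2\to0$ as $m\to\infty$.*

Thus $H_p$ is exactly the closure of the degree-$p$ polynomials in the censuses $W_v$. At bounded degree, no other feature of the leaves survives in the limit.

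## III. A learning theory at polynomial sample sizes

We consider a kernel $\kappa(x\cdot x'/N)$, where $\kappa(t)=\sum_{k\text{ odd}}\kappa_kt^k$ and $\kappa(1)<\infty$. We assume $\kappa_k>0$ for odd $k\le D$ and $\kappa_k=0$ beyond, with $1\le D\le\infty$. Examples are $t$, $\sinh t$ and $\arcsin t$. Oddness plays the role of having no intercept. With

$$\varphi(x)=\bigoplus_k\sqrt{\kappa_k}\,(x/\sqrt N)^{\otimes k},\qquad f_w=\langle w,\varphi(x)\rangle,$$

the trained classifier is $\hat f=f_{\hat w}$, where

$$\hat w=\arg\min_w\Big\{\sum_{\nu=1}^PV\big(y^\nu f_w(x^\nu)\big)+\frac\lambda2\|w\|^2\Big\}.\tag{3}$$

The loss $V\ge0$ is $C^2$, with $V'(0)<0$, $|V'|\le L$ and $0<V''\le L_2$, as for the logistic loss. The choice $\kappa(t)=t$ gives the classifier of Ref. [3]. The relevant sample scales are

$$P_p=\frac{\lambda}{\kappa_p\theta^{2p\ell}}=\frac{\lambda}{\kappa_p}N^{p\omega_1},\qquad \omega_1=1-\log_2r=\frac{1+\omega}{2}.\tag{4}$$

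### A. The first descent

At fixed $\lambda$ we have $P_\star\ll P_1$, so the first descent takes place while the predictor is still small.

**Theorem 1.** *Suppose that $P/P_1\to0$.*

*(i) If $P\to\infty$ and $P/P_\star\to\tau\in[0,\infty]$, then*

$$\mathbb E\,\mathcal E(\hat f)\to\mathbb E\,\Phi(-\sqrt\tau\,c).$$

*Here $\Phi$ is the normal distribution function, and for $\tau=\infty$ the limit is the census error $\mathbb P(c<0)$.*

*(ii) If $r>\sqrt2$ and $P$ is fixed, the variables $\theta^{-2\ell}u\cdot u^\nu/N$ converge in $L^2$ to limits $c'_\nu$, and*

$$\mathbb E\,\mathcal E(\hat f)\to\mathbb P(c'_1+\dots+c'_P<0).$$

For $r<\sqrt2$ and the linear kernel, part (i) is the formula predicted in Ref. [3]. It also holds on the logarithmic scale at $r=\sqrt2$, which was left open there, as was the regime $r>\sqrt2$. In that regime any diverging number of samples in the range of the theorem gives the census error.

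### B. The staircase

We now take $P\le N^a$ for some fixed $a$, and make one of two assumptions.

- **(R1)** The ridge $\lambda$ is fixed, and for each odd $k\le D$ the ratio $P/N^k$ tends to $0$ or $\infty$. We set $\chi=\lambda^{-1}\sum_{k:\,P\ll N^k}\kappa_k$.
- **(R2)** The ridge $\lambda$ tends to infinity. We set $\chi=0$.

The degrees that are too numerous to be resolved smooth the loss into its Moreau envelope,

$$U(z)=\min_{z'}\Big[V(z')+\frac{(z-z')^2}{2\chi}\Big],$$

with $U=V$ if $\chi=0$. The function $U$ satisfies the same assumptions as $V$.

**Theorem 2.** *Assume (R1) or (R2). Let $p\le D$ be odd, with $P/P_p\to\tau\in(0,\infty]$ and, if $p+2\le D$, $P/P_{p+2}\to0$. Then*

$$\mathcal G(f)=\mathbb E\,U(yf)+\frac{J_p(f)}{2\tau}\tag{5}$$

*has a unique minimizer $f_{p,\tau,\chi}$ on $H_p$, the penalty being omitted when $\tau=\infty$. In probability over the training set,*

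$$\|\hat f-f_{p,\tau,\chi}\|_2\to0,\qquad\mathcal E(\hat f)\to\mathcal E(f_{p,\tau,\chi}).$$

Finite $\tau$ describes the $p$th step, and $\tau=\infty$ the plateau that follows. On that plateau the classifier is the best degree-$p$ polynomial of the subtree censuses, although it was never given the tree. The envelope $U$ is the energetic term of the replica free energy of Ref. [3]. For the linear kernel and $P\ll N$ we recover the susceptibility $\chi=1/\lambda$ found there.

### C. Heights of the plateaus

**Theorem 3.** *(i) The function $f_{1,\tau,\chi}$ is a positive multiple of $W$, so it has the census error.*

*(ii) The cubic step is never empty: $\mathbb EU(yf_{3,\tau,\chi})<\min_{f\in H_1}\mathbb EU(yf)$.*

*(iii) For every $p$ and every $f\in H_p$, we have $\mathcal E(f)>\mathcal E_{\rm BP}$.*

*(iv) As $p\to\infty$ and $\chi\to0$, we have $\mathcal E(f_{p,\tau,\chi})\to\mathcal E_{\rm BP}$, uniformly in $\tau$.*

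To read off the learning curve, take $D=\infty$, $\lambda=\log N$ and $P=\lceil N^a\rceil$ with $a>0$. The limiting error is then a step function of $a$:

| Exponent $a$ | Limiting error |
|---|---|
| $a<\omega$ | $1/2$ |
| $\max(\omega,0)<a<3\omega_1$ | $\mathbb P(c<0)$ |
| $p\omega_1<a<(p+2)\omega_1$, $p$ odd | $\mathcal E(f_{p,\infty,0})>\mathcal E_{\rm BP}$ |
| $a\to\infty$ | tends to $\mathcal E_{\rm BP}$ |

By (iii) and (iv), infinitely many of these steps are strict descents of the error. At fixed $\lambda$ the same scales apply away from odd integers $a$, with the appropriate $\chi$.

The first nonlinear correction therefore appears at $P\asymp N^{3\omega_1}$. This is a higher power than that of the first descent, but it need not exceed $N$. For $r>2^{2/3}$, that is $\varepsilon<(1-2^{-1/6})/2\approx0.055$, it precedes the proportional regime.

### D. Learned features

The staircase comes from fixing the kernel in advance. Let $X=x/r^{\ell/2}$, and let $\hat A_1,\dots,\hat A_k$ be the empirical means of $XX^\top$ over $k$ independent batches. We define the learned similarity

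$$\hat\Gamma(x,x')=X^\top\hat A_k\cdots\hat A_1X'.$$

We represent each input by its similarities to $n_1$ reference samples. We then classify by majority in the cells of a fine, randomly shifted grid of $\mathbb R^{n_1}$, using $n_2$ labelled samples. Like Eq. (3), this learner sees the inputs only through their inner products.

**Theorem 4.** *Let $\delta,\eta>0$, and take batches of size $\lceil N^{\max(\omega,0)+\delta}\rceil$. One can choose $k,n_1,n_2$ and the mesh, independently of $\ell$, so that the mean test error is at most $\mathcal E_{\rm BP}+\eta$ for all large $\ell$.*

## IV. Discussion

The first descent and the census plateaus predicted in Ref. [3] are properties of the broadcast process itself, and need no Gaussian assumption. Both of the nonlinear scenarios raised there occur. A fixed kernel produces further separated descents, in fact infinitely many. Feature learning brings the whole gain down to the exponent of the first one.

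Several questions remain. We have not treated the windows $P\asymp N^k$ at fixed ridge, where descriptions such as those of Refs. [11,12] should be relevant. We give no rate in $\ell$ or in $p$, and the slow finite-depth convergence found in Ref. [3] may hide the higher steps at accessible sizes. We prove that infinitely many steps lower the error, but not that each one does. Finally, Theorem 4 is an upper bound for learners based on inner products, and we have no matching lower bound. Learners that use the individual coordinates can do better, by reconstructing the tree from $O(\log N)$ samples [13].

## Appendix A: Polynomials of the broadcast process

**Proof of Lemma 1.** We use induction on $p$, the case $p=0$ being trivial. Reveal the spins in breadth-first order. Averaging over the last spin replaces it by $\theta$ times the spin of its parent, which does not raise the degree. The conditional mean of $f$ given the spins up to $v$ is therefore $A_v+x_vD_v$, where $A_v$ and $D_v$ depend on earlier spins and $D_v$ has degree at most $p-1$.

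The martingale increment is $\xi_vD_v$, where $\xi_v=x_v-\theta x_{{\rm parent}(v)}$, and $\xi_v=y$ at the root. We have $|\xi_v|\le2$, and the conditional variance of $\xi_v$ is at least $1-\theta^2$.

Rio's inequality [14] states that $\|Y+Z\|_q^2\le\|Y\|_q^2+(q-1)\|Z\|_q^2$ when $\mathbb E[Z\mid Y]=0$. With $K=4(q-1)/(1-\theta^2)$, it gives

$$\|f\|_q^2\le(\mathbb Ef)^2+4(q-1)K^{p-1}\sum_v\|D_v\|_2^2\le(\mathbb Ef)^2+K^p\operatorname{Var}f .$$

Starting after level $m$ gives the conditional statement. ∎

Hölder's inequality now yields $\|f\|_2\le C_p\|f\|_1$. Hence $\mathbb Ef\ge\|f\|_2\big(C_p^{-1}-2\,\mathbb P(f<0)^{1/2}\big)$, and there is $\delta_p>0$ such that

$$\mathbb P(f>0)>1-\delta_p\quad\Longrightarrow\quad\mathbb Ef>0 .\tag{A1}$$

This also holds on every atom of $\mathcal F_m$.

**Proof of Lemma 2.** (a) The conditional mean given $\mathcal F_m$ of a monomial of level $\ell\ge m$ is a multiple of $x_S$. Here $S$ consists of the vertices of level $m$ that have an odd number of its variables below them. The degree therefore cannot increase. The defining conditions of $H_p$ pass to weak limits, since each concerns a finite-dimensional space. Finally, $g_m\to f$ almost surely and in $L^2$, which gives tail measurability and, by Fatou's lemma, the moment bounds.

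(b) Suppose that $\mathbb P(f=0)>0$. By Lévy's zero-one law, $\mathbb P(f\ne0)$ is arbitrarily small on a suitable atom of some $\mathcal F_m$. On that atom,

$$\|f\|_2^2\le\|f\|_4^2\,\mathbb P(f\ne0)^{1/2},$$

so Lemma 1 forces $f=0$ there. The laws of the spins below level $m$ on different atoms are mutually absolutely continuous, and $f$ depends only on these spins. Thus $f=0$ almost surely.

(c) Condition on $\mathcal F_m$, with spins $\sigma$ on level $m$. The variables $W_{v,\ell}-\sigma_v$ are independent and centered, with variance at most $\gamma$. Expanding the multilinear polynomial $g_m$ around $\sigma$ gives

$$\mathbb E\big[(f_{m,\ell}-g_m)^2\mid\sigma\big]\le\sum_{1\le|S|\le p}\gamma^{|S|}\big(\partial_Sg_m(\sigma)\big)^2 .$$

Let $R_v$ be the likelihood ratio of the two children of $v$ under the spin $-\sigma_v$ against $\sigma_v$. The variables $R_v-1$ are independent and centered, with a variance $\vartheta\in(0,\infty)$ that depends only on $\varepsilon$. Since $g_{m+1}$ depends only on level $m+1$, multiplying it by $R_v$ inside the expectation flips $\sigma_v$. Hence

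$$\mathbb E\Big[g_{m+1}\prod_{v\in S}(R_v-1)\,\Big|\,\sigma\Big]=\partial_Sg_m(\sigma)\prod_{v\in S}(-2\sigma_v).$$

Bessel's inequality gives

$$\sum_{S\neq\emptyset}(4/\vartheta)^{|S|}\big(\partial_Sg_m(\sigma)\big)^2\le\operatorname{Var}(g_{m+1}\mid\sigma).$$

Therefore $\|f_{m,\ell}-g_m\|_2\le C_p\|g_{m+1}-g_m\|_2$, which tends to zero, as does $\|g_m-f\|_2$. ∎

Applying (b) to $W$ minus a constant shows that $c$ has no atoms.

## Appendix B: The first descent

Let $\psi=y\varphi(x)=\varphi(u)$ and $T=\mathbb E\psi\psi^\top$. The norm of a positive block operator is at most the sum of the norms of its diagonal blocks. The linear block of $T$ has norm $O(\theta^{2\ell})$. The remaining block has Hilbert–Schmidt norm at most $\kappa(1)\|t\|_6^3=o(\theta^{2\ell})$. Hence $\|T\|\lesssim\theta^{2\ell}$.

**Reduction to the sum of overlaps.** Put $t_\nu=u\cdot u^\nu/N$ and $\sigma^2=P^2\theta^{4\ell}+PB_\ell/N$. Since $\|\mathbb E\psi\|^2\le\|T\|$, conditioning on $u$ gives

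$$\mathbb E\Big(\sum_\nu\kappa(t_\nu)\Big)^2\le P\kappa(1)^2s^2+P^2\|T\|^2\lesssim\sigma^2 .\tag{B1}$$

Let $b>0$ solve $\lambda b=-V'(b\kappa(1))$, and set $\Delta=b\sum_\nu\psi_\nu-\hat w$. Define

$$\rho_\nu=\langle\hat w,\psi_\nu\rangle-b\kappa(1),\qquad d_\nu=\sum_{\mu\ne\nu}\langle\psi_\mu,\psi_\nu\rangle .$$

Stationarity in Eq. (3) and the mean value theorem give $\lambda\Delta=\sum_\nu o_\nu\rho_\nu\psi_\nu$, with $0\le o_\nu\le L_2$. Since $\langle\Delta,\psi_\nu\rangle=bd_\nu-\rho_\nu$,

$$\lambda\|\Delta\|^2=\sum_\nu o_\nu\rho_\nu(bd_\nu-\rho_\nu)\le\frac{L_2b^2}{4}\sum_\nu d_\nu^2 .$$

The bound (B1) applies to each $d_\nu$. For a test sample we obtain

$$\mathbb E\langle\Delta,\psi\rangle^2\lesssim\frac{P\theta^{2\ell}}{\lambda}\,b^2\sigma^2=o(b^2\sigma^2).$$

The nonlinear part of $\sum_\nu\kappa(t_\nu)$ has $L^2$ norm $O(Ps^3)=o(\sigma)$. Consequently,

$$\frac{y\hat f(x)}{b\kappa_1\sigma}-\frac1\sigma\sum_\nu t_\nu\to0\quad\text{in }L^2.\tag{B2}$$

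**Proof of (i).** Given $u$, the $t_\nu$ are independent, with mean $\theta^{2\ell}yW_{{\rm root},\ell}$ and variance $u^\top\Sigma u/N^2$. If $\tau=\infty$, the variance of their sum is $o(\sigma^2)$ on average, so $\sigma^{-1}\sum_\nu t_\nu\to c$.

If $\tau<\infty$, then $P_\star\to\infty$, so that $r\le\sqrt2$ and $r^{2\ell}=o(NB_\ell)$. Write

$$u^\top\Sigma u=\mu_\ell(\hat e\cdot u)^2+\sum_k\mu_k\sum_{v\text{ at height }k}(e_v\cdot u)^2 .$$

The first term has mean $O(r^{2\ell})$, and the double sum has mean $NB_\ell$. At a given height the squares are independent, because each depends only on the flips below $v$. By Lemma 1, the standard deviation of the double sum is at most

$$C\sum_k2^{(\ell-k)/2}\mu_k^2\lesssim\ell\sqrt N+r^{2\ell}=o(NB_\ell).$$

Thus $u^\top\Sigma u/(NB_\ell)\to1$ in probability. Lemma 1 also gives Lyapunov's condition for the $t_\nu$ given $u$. Therefore

$$(PB_\ell/N)^{-1/2}\sum_\nu t_\nu\Rightarrow\sqrt\tau\,c+\zeta,$$

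with $\zeta$ an independent standard Gaussian. In both cases the limit has no atom at zero, and (B2) gives the claim.

**Proof of (ii).** The overlap tree has Kesten–Stigum parameter $2\theta^4=r^2/2>1$, so its census $t_\nu/\theta^{2\ell}$ converges in $L^2$. Let $Z=\sum_\nu c'_\nu$. For almost every training set, $yZ$ belongs to $H_1$ as a function of the test tree. The conditional mean of $Z$ is a sum of $P$ independent copies of $c$, which is almost surely nonzero. Lemma 2(b) gives $\mathbb P(Z=0)=0$, and (B2) again applies. ∎

## Appendix C: Reduction to a population problem

We compare Eq. (3) with

$$G_\ell(w)=\mathbb EU(yf_w)+\frac{\lambda}{2P}\|w\|^2 .$$

In this appendix we divide $\psi$ by $\sqrt\lambda$ and multiply $w$ by $\sqrt\lambda$. The ridge becomes one, and $\|\psi\|\le R$ for a constant $R$.

**Step 1: splitting the features.** We construct a fixed degree $D'\ge p$ and a projection $Q$ whose range lies in the degrees up to $D'$. With $\psi'=(1-Q)\psi$ and $T'=\mathbb E\psi'\psi'^\top$, it satisfies

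$$\operatorname{rank}Q=o(P),\qquad\delta_\ell:=P\|T'\|\to0,\qquad\mathbb E\big|\|\psi'\|^2-\chi\big|\to0 .\tag{C1}$$

The block of $T$ of degrees above $D'$ has norm $O(s^{D'+1})$. Since $s$ decays as a power of $N$, this is $o(1/P)$ for large $D'$. We take $D'>a$ as well, or simply $D'=D$ if $D$ is finite.

Under (R2), let $Q$ project on the eigenvalues above $\lambda^{-1/2}/P$ of the block of degrees up to $D'$. Then (C1) follows from $\|\psi\|^2=\kappa(1)/\lambda\to0$.

Under (R1), we keep in $Q$ all degrees $k$ with $N^k\ll P$. Consider another degree $k\le D'$, so that $P\ll N^k$. Let $T_k$ be its block, and let $Q_k$ project on the eigenvalues of $T_k$ above $\eta/P$. For fixed $\eta>0$, its rank is $O(P)$. We claim that $\operatorname{tr}(Q_kT_k)\to0$.

Let $\bar u$ be the projection of $u$ on the vectors $e_v$ of height at most $K$. Then $\mathbb E\|u-\bar u\|^2/N\lesssim(r/2)^K$, and

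$$\big\|(u/\sqrt N)^{\otimes k}-(\bar u/\sqrt N)^{\otimes k}\big\|\le k\|u-\bar u\|/\sqrt N .$$

Let $\bar T$ be the second-moment operator of $(\bar u/\sqrt N)^{\otimes k}$. Since $\bar u^\top M\bar u\le\mu_KN$, Lemma 1 applied to an independent sample $u'$ gives

$$\operatorname{tr}\bar T^2=\mathbb E(\bar u\cdot u'/N)^{2k}\lesssim(\mu_K/N)^k=o(1/P).$$

Thus $\operatorname{tr}(Q_k\bar T)\le(\operatorname{rank}Q_k\cdot\operatorname{tr}\bar T^2)^{1/2}\to0$. It follows that $\limsup\operatorname{tr}(Q_kT_k)\lesssim(r/2)^K$ for every $K$, which proves the claim.

Now let $\eta\to0$ so slowly that $\operatorname{tr}(Q_kT_k)/\eta\to0$. Then $\operatorname{rank}Q_k\le P\operatorname{tr}(Q_kT_k)/\eta=o(P)$. Adding these $Q_k$ to $Q$ gives (C1).

**Step 2: the remaining Gram matrix is almost scalar.** Let $K'_{\nu\mu}=\langle\psi'_\nu,\psi'_\mu\rangle$. We show that

$$\frac1P\,\mathbb E\max_{\alpha\in[-1,1]^P}\big|\alpha^\top(K'-\chi I)\alpha\big|\to0 .\tag{C2}$$

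The diagonal is controlled by (C1). The off-diagonal sum equals four times the average, over all subsets $I$ of the samples, of the sum over $\nu\in I$ and $\mu\notin I$. Fix $I$, and let $\mathcal Z=\{\sum_{\nu\in I}\alpha_\nu\psi'_\nu:|\alpha_\nu|\le1\}$. Symmetrization and contraction [15], with independent signs $\epsilon_\mu$, give

$$\mathbb E\sup_{z\in\mathcal Z}\sum_{\mu\notin I}|\langle z,\psi'_\mu\rangle|\le P\|T'\|^{1/2}\,\mathbb E\sup_{z\in\mathcal Z}\|z\|+2\,\mathbb E\sum_{\nu\in I}\Big|\Big\langle\psi'_\nu,\sum_{\mu\notin I}\epsilon_\mu\psi'_\mu\Big\rangle\Big| .$$

The last term is at most $2P(P\operatorname{tr}T'^2)^{1/2}\le2PR\sqrt{\delta_\ell}$. The same two inequalities give

$$\mathbb E\sup_{z\in\mathcal Z}\|z\|=\mathbb E\sup_{\|b\|=1}\sum_{\nu\in I}|\langle b,\psi'_\nu\rangle|\le P\|T'\|^{1/2}+2R\sqrt P .$$

The off-diagonal contribution to (C2) is therefore at most $4(\delta_\ell+4R\sqrt{\delta_\ell})$, which tends to zero.

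**Step 3: eliminating the remaining weights.** For $w$ in the range of $Q$, let $\Psi(w)$ be $1/P$ times the minimum of the objective (3) over the component in $\ker Q$. This function is convex and is minimized by $Q\hat w$. Let $V^*$ be the convex conjugate of $V$, which is infinite outside $[-L,L]$. By duality,

$$P\Psi(w)=\frac{\|w\|^2}2+\max_{\alpha\in[-L,L]^P}\Big[\sum_\nu\big(\alpha_\nu\langle w,\psi_\nu\rangle-V^*(\alpha_\nu)\big)-\frac12\alpha^\top K'\alpha\Big].$$

If $K'$ is replaced by $\chi I$, the maximum becomes $\sum_\nu U(\langle w,\psi_\nu\rangle)$. By (C2), $\Psi$ is therefore uniformly close to the empirical version of $G_\ell$.

Let $\mathcal B$ be the set of $w$ in the range of $Q$ with $\|f_w\|_2\le\rho$. Symmetrization and contraction bound the mean uniform deviation on $\mathcal B$ between $G_\ell$ and its empirical version by $4L\rho(\operatorname{rank}Q/P)^{1/2}$. Hence $\sup_{\mathcal B}|\Psi-G_\ell|\to0$ in probability.

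Given any spins below the root, each label has probability at least $\varepsilon^2$. Also $U(z)\ge|U'(0)|\max(-z,0)$. For $f$ of bounded degree, Lemma 1 thus gives

$$\mathbb EU(yf)\ge\varepsilon^2|U'(0)|\,\|f\|_1\gtrsim\|f\|_2 .\tag{C3}$$

Choose $\rho$ so large that $G_\ell>V(0)+1$ on the boundary of $\mathcal B$. Since $\Psi(0)\le V(0)$, convexity places $Q\hat w$ in $\mathcal B$ with probability tending to one. It follows that $Q\hat w$ minimizes $G_\ell$ on the range of $Q$, up to an error that vanishes in probability.

Finally, $\|f_{(1-Q)w}\|_2^2\le\delta_\ell\|w\|^2/P$ for every $w$, and $\|\hat w\|^2\le2PV(0)$. For every deterministic sequence $w_\ell$ whose penalty in $G_\ell$ is bounded, we conclude that

$$G_\ell(Q\hat w)\le G_\ell(w_\ell)+o_{\mathbb P}(1),\qquad\|\hat f-f_{Q\hat w}\|_2\to0 .\tag{C4}$$

## Appendix D: The infinite-depth limit

We return to the original normalization and prove Theorem 2. The functional $\mathcal G$ is lower semicontinuous, strictly convex on its domain, and coercive by (C3). It therefore has a unique minimizer $f_*$. By uniqueness, $f_*$ is odd under the global spin flip. It is nonzero, since the derivative of $\mathcal G$ at zero along $W$ is $U'(0)<0$.

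**Upper bound.** Take the polynomials $f_{m,\ell}$ of Lemma 2(c) for $f=f_*$. For a set $S$ on level $m$ with $|S|=k$, let $\mathbf 1_S$ be the symmetrization of $\bigotimes_{v\in S}\mathbf 1_v$, where $\mathbf 1_v$ indicates the leaves below $v$. These tensors are orthogonal, with $\|\mathbf 1_S\|^2=2^{k(\ell-m)}/k!$.

The product $\prod_{v\in S}W_{v,\ell}$ is represented by the weight $\kappa_k^{-1/2}N^{k/2}(2\theta)^{-k(\ell-m)}\mathbf 1_S$. Thus $f_{m,\ell}=f_w$ for a weight with

$$\frac\lambda P\|w\|^2=\sum_{k\le p,\ k\text{ odd}}\frac{P_k}{P}\,\frac{r^{km}}{k!}\sum_{|S|=k}\hat g_m(S)^2 .$$

For $k<p$ we have $P_k/P\to0$. Letting $\ell\to\infty$ and then $m\to\infty$ in (C4) gives

$$G_\ell(Q\hat w)\le\mathcal G(f_*)+o_{\mathbb P}(1).\tag{D1}$$

**Lower bound.** Let $w_\ell$ be any sequence of degree at most $D'$ with $G_\ell(w_\ell)$ bounded. By (C3), a subsequence of $f_{w_\ell}$ converges weakly in $L^2$ to some $f$.

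Fix $m$ and write $\mathbb E[\varphi(x)\mid\mathcal F_m]=\sum_Sb_Sx_S$. The degree-$k$ component $b_{S,k}$ vanishes unless $k\ge|S|$ and $|S|$ is odd. For $k=|S|$,

$$b_{S,k}=\sqrt{\kappa_k}\,N^{-k/2}\theta^{k(\ell-m)}k!\,\mathbf 1_S,\qquad\|b_{S,k}\|^2=\kappa_k\,k!\,\theta^{2k\ell}r^{-km}.\tag{D2}$$

For general $k$, Fourier inversion on level $m$ gives

$$\|b_{S,k}\|^2=\kappa_k\,\mathbb E\Big[\sigma_S\Big(2^{-m}\sum_v\sigma_vt_v\Big)^k\Big],$$

where the $\sigma_v$ are uniform signs and the $t_v$ are independent overlaps of depth $\ell-m$. Expand the power. A term $\prod_v\mathbb Et_v^{k_v}$ survives only if $k_v$ is odd exactly on $S$.

A factor with $k_v=1$ is $O(\theta^{2\ell})$. A factor with $k_v\ge2$ is $o(\theta^{2\ell})$, by Eq. (1) and $|t_v|\le1$. If $k>|S|$, at least one factor is of the second kind, so

$$\|b_{S,k}\|^2=o(\theta^{2|S|\ell}).\tag{D3}$$

The coefficient of $x_S$ in $\mathbb E[f\mid\mathcal F_m]$ is the limit of $\langle w_\ell,b_S\rangle$, and $\|w_\ell\|^2\lesssim P/\lambda$. For $|S|>p$ this limit vanishes, either because $P/P_{p+2}\to0$ or because $p=D$. Hence $f\in H_p$.

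If $\tau<\infty$ and $|S|=p$, then (D3) shows that only the orthogonal vectors $b_{S,p}$ contribute. Bessel's inequality and (D2) give

$$\frac{r^{pm}}{p!}\sum_{|S|=p}\hat g_m(S)^2\le\tau\liminf\frac\lambda P\|w_\ell\|^2 .$$

This holds for every $m$, so it bounds $J_p(f)$. The convex functional $\mathbb EU(yf)$ is weakly lower semicontinuous, and we obtain $\mathcal G(f)\le\liminf G_\ell(w_\ell)$.

**Convergence.** Suppose that $G_\ell(w_\ell)\le\mathcal G(f_*)+o(1)$. Every weak limit point of $f_\ell=f_{w_\ell}$ is then $f_*$. Since the loss and the penalty obey separate lower bounds, $\mathbb EU(yf_\ell)\to\mathbb EU(yf_*)$. The nonnegative variable

$$U(yf_\ell)-U(yf_*)-yU'(yf_*)(f_\ell-f_*)$$

therefore has mean tending to zero. Strict convexity gives $f_\ell\to f_*$ in probability, and Lemma 1 upgrades this to convergence in $L^2$.

By (D1), every subsequence of $Q\hat w$ has a further subsequence to which this argument applies almost surely. With (C4), this proves $\|\hat f-f_*\|_2\to0$ in probability. Lemma 2(b) gives the convergence of the error. ∎

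## Appendix E: Heights of the plateaus

**(i)** By uniqueness, $f_{1,\tau,\chi}$ is invariant under exchanging the subtrees of any vertex. It is also odd, so each $g_m$ is a multiple of the sum of level $m$. Hence $f_{1,\tau,\chi}=bW$. We have $b>0$, because the derivative of $\mathcal G$ along $W$ is negative at zero.

**(ii)** Let $bW$ minimize $\mathbb EU(yf)$ on $H_1$, and let $M_j=\mathbb Ec^j$. For $v$ on level $n$, set

$$q_v=W_v^3-M_3W_v\in H_3 .$$

Then $\mathbb E[q_v\mid x_v]=0$. On level $m$, $q_v$ has fewer than $2^{3m}$ cubic coefficients, each equal to $6(2\theta)^{-3(m-n)}$. Hence $J_3(q_v)<\infty$.

Write $W=W'+(2\theta)^{-n}W_v$, where $W'$ does not involve the subtree of $v$. Then $\mathbb E[yU'(byW')q_v]=0$. The mean value theorem and the continuity and boundedness of $U''$ give, as $n\to\infty$,

$$(2\theta)^n\,\mathbb E[yU'(byW)q_v]\to b\,\mathbb E[U''(bc)]\,(M_4-M_2M_3).$$

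The moments of $c$, computed in Appendix C of Ref. [3], are

$$M_2=\frac r{2(r-1)},\qquad M_3=\frac{3M_2}{2r-1},\qquad M_4=\frac{(6r-5)M_2M_3}{2r^2-1}.$$

They give $M_4-M_2M_3=2(r-1)(2-r)M_2M_3/(2r^2-1)>0$. For large $n$, subtracting a small multiple of $q_v$ from $bW$ therefore lowers the loss at first order. The penalty grows only at second order, which proves (ii).

**(iii)** We embed parity in BP, and use the classical fact that parity on $p+1$ bits is not the sign of a polynomial of degree $p$ [16]. Embeddings of Boolean computations in root inference appear in Ref. [17].

The case $f=0$ is immediate. For nonzero $f\in H_p$,

$$\mathcal E(f)-\mathcal E_{\rm BP}=\mathbb E\big[|\tanh h|\,\mathbf 1\{fh<0\}\big].\tag{E1}$$

Suppose that this vanishes, so that $f$ has the sign of $h$ almost surely on $\{h\ne0\}$.

The limiting BP messages obey $h_v=F(h_{v0})+F(h_{v1})$, where $F(z)=\operatorname{artanh}(\theta\tanh z)$. The law of $h$ is symmetric, and it is nonzero because $\mathbb E[W\tanh h]=1$. Pick $\beta>0$ in its support. The map $2F$ is odd, increasing and bounded. It is strictly concave on $[0,\infty)$, with slope $2\theta>1$ at zero. Its iterates therefore send every $z\ne0$ to $h_\infty\operatorname{sgn}z$, for some $h_\infty>0$.

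Label the vertices of some level by constants $\pm1$ or literals $\pm z_i$, where $z\in\{\pm1\}^{p+1}$. Give each vertex the message $\beta$ times its label. Call a Boolean function $B$ *realizable* if, for some labelling, the root message has sign $B(z)$ for every $z$. Repeating a labelling in all subtrees of a deeper tree iterates $2F$. At every large depth, the root message can thus be made as close to $h_\infty B(z)$ as we wish.

Literals and constants are realizable. Given realizable $B_1,B_2,B_3$, feed their messages $h_i\approx h_\infty B_i$ to three grandchildren of the root. Feed zero to the fourth, by labelling its two halves $+1$ and $-1$. The root message is

$$F\big(F(h_1)+F(h_2)\big)+F\big(F(h_3)\big).$$

It has the sign of $B_1$ if $B_1=B_2$, and that of $B_3$ otherwise. Majorities of realizable functions are therefore realizable. Majority, literals and constants generate all Boolean functions, so the parity $\pi(z)=z_1\cdots z_{p+1}$ is realizable on some level $n$. By continuity, the signs persist when the input messages are perturbed by at most some $\delta_0>0$.

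By Lévy's zero-one law, there is a configuration $\sigma$ of some level $n'$ such that

$$\mathbb P(|h-\beta|<\delta_0\mid\sigma)>1-2^{-n}\delta_p .$$

Below each vertex of level $n$, place $\sigma$ times its label. This defines a configuration $\sigma(z)$ of level $n+n'$ whose coordinates are literals or constants. Given $\sigma(z)$, the message $h$, and hence $f$, has sign $\pi(z)$ with probability greater than $1-\delta_p$.

By (A1), $\pi(z)\,g_{n+n'}(\sigma(z))>0$ for all $z$. But $g_{n+n'}(\sigma(z))$ has degree at most $p$ in $z$, so it is orthogonal to $\pi$. This is a contradiction.

**(iv)** We use Theorem 1 of Yu and Polyanskiy [18], which settled a conjecture of Ref. [19]. It implies the following. If the spins of level $n$ are observed through independent copies of any nontrivial symmetric channel, the law of the root's log-likelihood ratio has the same weak limit, as $n\to\infty$, as under noiseless observation.

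The map $x_v\mapsto W_v$ is such a channel, since $\mathbb Ec=1$. The variable $\mathbb E[y\mid W_v:|v|=n]$ is an orthogonal projection of $\tanh h$, and its norm converges to that of $\tanh h$. Hence

$$h\text{ is measurable with respect to the family }(W_v).\tag{E2}$$

Among $\mathcal T$-measurable functions, $\mathcal R(f)=\mathbb EV(yf)$ is minimized pointwise by a bounded function $f_\infty$ of $h$, which has the sign of $h$. By (E2), $f_\infty$ is an $L^2$ limit of functions of finitely many $W_v$. Lemma 1 makes the $W_v$ sub-Gaussian, so polynomials are dense among such functions. Thus $\inf_{H_p}\mathcal R\to\mathcal R(f_\infty)$.

Since $0\le V-U\le\chi L^2/2$ and $J_p$ vanishes on $H_{p-2}$,

$$\mathcal R(f_{p,\tau,\chi})\le\inf_{H_{p-2}}\mathcal R+\frac{\chi L^2}2\longrightarrow\mathcal R(f_\infty).$$

Strict convexity gives $f_{p,\tau,\chi}\to f_\infty$ in probability, and (E1) concludes the proof. ∎

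## Appendix F: The learned similarity

Let $A=\mathbb EXX^\top$, $\Lambda=N^{\max(\omega,0)}$ and $\varrho=\max(N^{-\delta},r^{-2\ell})$, and let $n\ge\Lambda N^\delta$ be the batch size. The spectrum in Sec. II B gives

$$a_j:=\operatorname{tr}A^{2j}\lesssim\ell\,(1+\Lambda\varrho^{j-1}).$$

For a fixed vector $z$, Lemma 1 and the Cauchy–Schwarz inequality give

$$\mathbb E\,(\hat A_iz)^\top A^j(\hat A_iz)\le z^\top A^{j+2}z+\frac Cn\,(\operatorname{tr}A^{j+1})\,z^\top Az .$$

Set $\beta_i=\mathbb E(X^\top\hat A_i\cdots\hat A_1X')^2$ for independent $X,X'$, so that $\beta_0=a_1$. Iterating the last bound yields

$$\beta_i\le a_{i+1}+\frac Cn\sum_{j<i}a_{i-j}\beta_j .$$

By induction, $\beta_i\lesssim\ell^{i+1}(1+\Lambda\varrho^i)$, and the second term on the right is $O\big(\ell^{i+1}(N^{-\delta}+\Lambda\varrho^i)\big)$. The mean of $\hat\Gamma$ over the batches is $X^\top A^kX'$, whose second moment is $a_{k+1}$. For a sufficiently large fixed $k$, we obtain

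$$\mathbb E\big(\hat\Gamma-X^\top A^kX'\big)^2=\beta_k-a_{k+1}\to0 .$$

Take also $r^{k+1}>2$. The coordinates of $X$ along $\hat e$ and the $e_v$ converge in $L^2$ to variables $Z_j$, which are nonzero multiples of $W$ and of $W_{v0}-W_{v1}$. Together they determine every $W_v$. The corresponding eigenvalues of $A$ are uniformly of order $r^{-|v|}$ and have limits $\alpha_j>0$. Hence

$$\hat\Gamma(x,x')\to\langle\Xi,\Xi'\rangle\quad\text{in }L^2,$$

where $\Xi=(\alpha_j^{k/2}Z_j)_j$ is almost surely square summable.

Infinitely many independent reference samples are almost surely dense in the support of $\Xi$. Their inner products with $\Xi$ therefore determine it, and by (E2) they determine $h$. By martingale convergence, the Bayes error given the first $n_1$ limiting similarities tends to $\mathcal E_{\rm BP}$ as $n_1\to\infty$.

For fixed $n_1$, the cellwise majority rule approaches that Bayes error as $n_2\to\infty$ and then the mesh tends to zero. Fix $n_1$, the mesh and $n_2$ so that its mean error is at most $\mathcal E_{\rm BP}+\eta/2$. Because the grid is randomly shifted, almost surely no limiting feature lies on a cell boundary. The prediction at depth $\ell$ then agrees with the limiting one with probability tending to one, which proves Theorem 4. ∎

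## References

[1] F. Cagnetta, L. Petrini, U. M. Tomasini, A. Favero and M. Wyart, Phys. Rev. X **14**, 031001 (2024).

[2] Y. Ren, Y. Dandi, F. Krzakala and J. D. Lee, arXiv:2601.19756.

[3] J. Garnier-Brun, F. Kulka and C. Lucibello, *Statistical mechanics of linear classification on hierarchical tree data*, arXiv:2611.28824.

[4] B. Ghorbani, S. Mei, T. Misiakiewicz and A. Montanari, Ann. Statist. **49**, 1029 (2021).

[5] S. Mei, T. Misiakiewicz and A. Montanari, arXiv:2101.10588.

[6] L. Rizzi, A. Wortsman Zurich and B. Loureiro, *Learning between the peaks: sharp asymptotics for kernel ridge regression under power-law anisotropy*, arXiv:2608.28564.

[7] F. Koehler and E. Mossel, arXiv:2109.06915.

[8] H. Huang and E. Mossel, arXiv:2402.13359 and arXiv:2502.04861.

[9] H. Kesten and B. P. Stigum, Ann. Math. Statist. **37**, 1463 (1966).

[10] W. Evans, C. Kenyon, Y. Peres and L. J. Schulman, Ann. Appl. Probab. **10**, 410 (2000).

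[11] X. Mai and Z. Liao, arXiv:2410.05609.

[12] C. Yaakoubi, C. Louart, M. Tiomoko and Z. Liao, arXiv:2604.03146.

[13] E. Mossel, Trans. Amer. Math. Soc. **356**, 2379 (2004).

[14] E. Rio, J. Theoret. Probab. **22**, 146 (2009).

[15] M. Ledoux and M. Talagrand, *Probability in Banach Spaces* (Springer, 1991).

[16] M. Minsky and S. Papert, *Perceptrons* (MIT Press, 1969).

[17] A. Moitra, E. Mossel and C. Sandon, *Parallels between phase transitions and circuit complexity?*, COLT (2020).

[18] Q. Yu and Y. Polyanskiy, *Ising model on locally tree-like graphs: uniqueness of solutions to cavity equations*, arXiv:2211.15242.

[19] E. Mossel, J. Neeman and A. Sly, arXiv:1309.1380.
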